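\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\cC}{{\cal C}}

\begin{document}

\begin{center}
{\LARGE\bf Selection rules for the decay of a particle into two\\[1mm]
identical massless particles of any spin in any dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The Landau-Yang (LY) theorem has been extended to massless particles of any spin in four dimensions, and to photons and gravitons in any dimension. We extend it to all massless particles of finite spin, including fermions and mixed-symmetry tensors, in every dimension $D\geq4$. Each decay amplitude is fixed by one vector in the spin space of the decaying particle, and Bose/Fermi symmetry becomes one eigenvalue condition on that vector. For a decaying symmetric tensor of any rank we obtain a product formula for the number of amplitudes and an explicit basis of Lorentz-covariant vertices. For a decaying particle in an arbitrary representation we find the complete list of cases in which the decay into every identical pair of massless bosons, or of massless fermions, is forbidden.
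\end{abstract}

\section{Introduction}

In four dimensions the spin of a massless particle is a single number. In the higher dimensions of supergravity and string theory it is a representation of ${\rm Spin}(D-2)$. Photons and gravitons are then joined by form fields, chiral tensors, tensor-spinors and particles of mixed symmetry. Massive particles likewise carry general representations of ${\rm Spin}(D-1)$, and one would like to know which decays between these particles are possible.

Landau~\cite{Landau} and Yang~\cite{Yang} classified the two-photon decays and found that a massive vector has none. Choi and Jeong~\cite{CJ} treated the four-dimensional decay $X\to MM$ of a spin-$J$ particle into two identical massless particles of any spin $s$. For $s>0$ their rules state that
\begin{equation}
\text{equal helicities occur for even } J,\qquad
\text{opposite helicities occur for } J\geq 2s .
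\label{eq:4d}
\end{equation}
They also gave the parity assignments and the covariant vertices. Related four-dimensional work covers spinor-helicity amplitudes~\cite{AHH}, general masses~\cite{CJ2}, off-shell currents~\cite{Jeong} and supersymmetry~\cite{GT}.

In general $D$, the closest earlier result is that of Chakraborty et al.~\cite{Chak}, who classified the couplings of any massive particle to two photons or two gravitons. The parity-even couplings of symmetric tensors had been counted in Ref.~\cite{Costa}. Metsaev~\cite{Metsaev} constructed parity-invariant light-cone cubic vertices for fields of arbitrary spin. Kravchuk and Simmons-Duffin~\cite{KSD} gave a general counting rule for three-point structures, in which two identical particles enter through the symmetric and exterior squares of their representation. To our knowledge the resulting selection rules have not been determined for a general massless particle.

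In this letter we let both the dimension and the massless representation be arbitrary. We obtain three rules.
\begin{itemize}
\item Rule I reduces any decay $X\to MM$ to linear conditions on one vector. It combines the little-group method of Refs.~\cite{JW,KSD} with a theorem of Parthasarathy, Ranga Rao and Varadarajan (PRV)~\cite{PRV}, and it requires no decomposition of tensor squares.
\item Rule II solves these conditions for every $M$ when $X$ is a symmetric tensor of any rank. Equation~(\ref{eq:4d}) is its case $D=4$.
\item Rule III lists all massive particles that cannot decay into any identical massless pair. Its proof uses a classification by Le Floch and Smilga~\cite{LS}.
\end{itemize}
We assume Lorentz invariance and the usual connection of spin and statistics. A decay is called allowed if a non-zero on-shell amplitude exists. Continuous-spin particles are not considered.

The rules are derived in Section~\ref{sec:rules}. Covariant vertices are constructed in Section~\ref{sec:vertices} and shown to be complete in Section~\ref{sec:explicit}, where we also compare with known cases. Section~\ref{sec:conclusions} concludes. Appendix~\ref{app:proof} contains the case analysis for Rule III, and Appendix~\ref{app:spin-s} extends the photon and graviton counting to every integer spin.

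\section{Selection rules in the helicity formalism}
\label{sec:rules}

Put $n=D-2$ and $r=\lfloor n/2\rfloor$. The polarizations of $M$ form an irreducible representation $V$ of $H={\rm Spin}(n)$, with highest weight $\rho=\sum_{i=1}^r\rho_ie_i$ and highest-weight vector $v_+$. The $\rho_i$ are integers for a boson ($f=0$) and half-odd integers for a fermion ($f=1$). The simple roots and Dynkin labels are
\begin{equation}
\begin{array}{lll}
\alpha_i=e_i-e_{i+1}, & \ell_i=\rho_i-\rho_{i+1} & (i<r),\\
\alpha_r=e_r, & \ell_r=2\rho_r & (D\text{ odd}),\\
\alpha_r=e_{r-1}+e_r,\quad & \ell_r=\rho_{r-1}+\rho_r\quad & (D\geq6\text{ even}).
\end{array}
\end{equation}
The lowering operator for $\alpha_i$ is denoted by $L_i$. For $D=4$ there are no roots and $\rho_1$ is the helicity.

The particle $X$ has mass $m>0$ and must be a boson. Its spin space is an irreducible representation $R=(R_1,R_2,\dots)$ of $SO(n+1)$, and we set $|R|=\sum_iR_i$. We write $(J)$ for the traceless symmetric tensor of rank $J$ and $[p]$ for the $p$-form, $0\leq p\leq(D-1)/2$. For $p=(D-1)/2$ the symbol $[p]$ means either of the two self-dual halves. Weights refer to $H$ unless stated otherwise.

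\subsection{Reduced helicity amplitudes}

In the $X$ rest frame choose spatial coordinates $\xi_1,\dots,\xi_{n+1}$, with the last axis along the momentum $\vec k_1=-\vec k_2$, and define
\begin{equation}
z_j=\xi_{2j-1}+i\xi_{2j}\quad(1\leq j\leq r),\qquad
y=\xi_n\quad(\text{odd $D$ only}),\qquad x=\xi_{n+1}.
\end{equation}
The function $z_j$ has weight $e_j$. Among the rotations that interchange $k_1$ and $k_2$ we select
\begin{equation}
g:\qquad x\to-x,\qquad y\to(-1)^{r+1}y,\qquad z_j\leftrightarrow\bar z_j ,
\label{eq:g}
\end{equation}
with the exception that $z_r$ is left fixed when $D\equiv2\pmod4$. This choice sends every positive root of $H$ to a negative root.

Let $q=\lfloor(D+1)/4\rfloor$. For $D=4q-1,\,4q,\,4q+1,\,4q+2$, the number of axes reversed by $g$ is $r+2,\,r+1,\,r+1,\,r$, which equals $2q$ in each case. Thus $g$ is a product of $q$ commuting rotations by $\pi$, and $g^2=(-1)^{fq}$ on one-particle states.

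Let $a^\dagger(u)$ create $M$ with momentum $k_1$ and polarization $u\in V$. The two-particle states are
\begin{equation}
|u,v\rangle=a^\dagger(u)\;g\,a^\dagger(v)\,g^{-1}|0\rangle .
\end{equation}
For $h\in H$ we have $h|u,v\rangle=|hu,h^gv\rangle$ with $h^g=g^{-1}hg$. Acting with $g$ produces one factor $(-1)^{fq}$ from $g^2$ and one factor $(-1)^f$ from reordering the operators. Hence $g|u,v\rangle=(-1)^\delta|v,u\rangle$, where
\begin{equation}
\delta=f(q+1)\bmod2=
\begin{cases}1&\text{for fermions in }D\equiv7,0,1,2\pmod 8,\\0&\text{otherwise.}\end{cases}
\label{eq:delta}
\end{equation}

The adjoint of the decay operator maps $|u,v\rangle$ to a vector $B(u\otimes v)\in R$. Rotational invariance requires
\begin{align}
B(hu\otimes h^gv)&=h\,B(u\otimes v),\label{eq:H}\\
g\,B(u\otimes v)&=(-1)^\delta B(v\otimes u).\label{eq:ID}
\end{align}
These conditions are also sufficient. The Lorentz group acts transitively on the decay configurations, and $H\cup gH$ is the stabilizer of the unordered pair $\{k_1,k_2\}$. Each solution therefore extends uniquely to an invariant amplitude.

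We use the PRV theorem~\cite{PRV} in the following form. Let $V'$ be an irreducible representation of $H$ with lowest weight $\lambda$ and lowest-weight vector $v'$. Then $B\mapsto B(v_+\otimes v')$ is an isomorphism from ${\rm Hom}_H(V\otimes V',R)$ onto the space of vectors of weight $\rho+\lambda$ in $R$ that are annihilated by all $L_i^{\ell_i+1}$. For $D=4$ this is just conservation of angular momentum.

In Eq.~(\ref{eq:H}) the group acts on the second factor through $h^g$. For this action $v_+$ is a \emph{lowest}-weight vector, of weight $g\rho$. A solution of Eq.~(\ref{eq:H}) is therefore determined by the reduced helicity amplitude
\begin{equation}
\cC=B(v_+\otimes v_+)\in R .
\end{equation}
Its weight is $\rho+g\rho=\kappa e_r$, with
\begin{equation}
\kappa=2\rho_r\quad\text{for }D\equiv2\!\!\pmod4,\qquad \kappa=0\quad\text{otherwise}.
\end{equation}

It remains to impose Eq.~(\ref{eq:ID}). Define $\tilde B(u\otimes v)=(-1)^\delta gB(v\otimes u)$. Since $g^2$ is central, $(h^g)^g=h$, and $\tilde B$ obeys Eq.~(\ref{eq:H}) whenever $B$ does. Equation~(\ref{eq:ID}) says that $\tilde B=B$. By the PRV theorem this holds exactly when the two maps agree on $v_+\otimes v_+$. We have proved

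\medskip\noindent
{\bf Rule I.} {\it For any $D\geq4$, $R$ and $\rho$, the amplitudes for $X\to MM$ are in linear one-to-one correspondence with the vectors $\cC\in R$ such that}
\begin{equation}
\text{(i)}\ \ \cC\text{ has weight }\kappa e_r,\qquad
\text{(ii)}\ \ L_i^{\ell_i+1}\cC=0\text{ for all }i,\qquad
\text{(iii)}\ \ g\,\cC=(-1)^\delta\cC .
\end{equation}

We denote the number of independent solutions by $N$. {\it Condition (ii) holds automatically when all $\ell_i\geq R_1$.} Indeed, one component of the weight of $L_i^k\cC$ equals $-k$, while all components of the weights of $R$ lie between $-R_1$ and $R_1$.

For even $D$ and $\rho_r\neq0$, a reflection turns $\rho$ into its mirror image $\bar\rho=(\rho_1,\dots,\rho_{r-1},-\rho_r)$, which has the same $N$. One may regard $\rho\oplus\bar\rho$ as a single particle, as is done for the helicities $\pm s$ in Ref.~\cite{CJ}. We call it a \emph{mirror pair}. It has $2N+N'$ amplitudes, where $N'$ counts the channel $\rho\bar\rho$. The two particles in this channel are distinguishable. The PRV theorem, applied to $B(v_+\otimes\bar v_+)$, shows that it is governed by (i) and (ii) alone, with $\kappa$ replaced by
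\begin{equation}
\kappa'=2\rho_r\quad\text{for }D\equiv0\!\!\pmod4,\qquad
\kappa'=0\quad\text{for }D\equiv2\!\!\pmod4 .
\end{equation}
Unless a mirror pair is mentioned, $M$ is irreducible.

\subsection{Decaying particles of spin $J$}

Let $R=(J)$, and take $\rho_r\geq0$ without loss of generality. We realize $R$ as the homogeneous polynomials of degree $J$ on the complex cone $\sum_jz_j\bar z_j+y^2+x^2=0$, where $y$ is absent for even $D$. The ring of polynomials on this cone has no zero divisors. Introduce the partial sums
\begin{equation}
U_i=z_1\bar z_1+\dots+z_i\bar z_i\qquad(i<r).
\end{equation}
The cone equation eliminates $z_r\bar z_r$. Every solution of (i) is therefore of the form
\begin{equation}
\cC=z_r^\kappa\,\varphi(U_1,\dots,U_{r-1},y,x)
\end{equation}
with a unique polynomial $\varphi$.

In these variables the conditions (ii) decouple. For $i<r$ the lowering operator is $L_i=z_{i+1}\partial_{z_i}-\bar z_i\partial_{\bar z_{i+1}}$. It satisfies $L_iU_j=\delta_{ij}z_{i+1}\bar z_i$ and annihilates $z_{i+1}\bar z_i$, $z_r$, $y$ and $x$. For odd $D$ the last operator is $L_r=2y\partial_{z_r}-\bar z_r\partial_y$, which annihilates $\bar z_r$, $x$ and all $U_j$. Consequently
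\begin{equation}
L_i^k\cC=z_r^\kappa(z_{i+1}\bar z_i)^k\,\frac{\partial^k\varphi}{\partial U_i^k}\quad(i<r),
\qquad
L_r^k\cC=(-\bar z_r)^k\,\frac{\partial^k\varphi}{\partial y^k}\quad(D\text{ odd}).
\end{equation}
Thus $\varphi$ has degree at most $\ell_i$ in $U_i$ and at most $2\rho_r$ in $y$.

For even $D\geq6$ the last root adds no condition. The vector $\cC$ has weight $\kappa$ for the $sl_2$ subalgebra of $\alpha_r$. Hence $L_r^{\ell_r+1}\cC=0$ is equivalent to $E^{\ell_r-\kappa+1}\cC=0$, where $E=z_{r-1}\partial_{\bar z_r}-z_r\partial_{\bar z_{r-1}}$ is the raising operator. We have $E^k\cC=z_r^\kappa(-z_{r-1}z_r)^k\partial^k\varphi/\partial U_{r-1}^k$. Since $\ell_r-\kappa\geq\ell_{r-1}$, the condition follows from the one for $i=r-1$. The same argument applies with $\kappa'$.

Finally, $g$ leaves $z_r^\kappa$ and all $U_i$ unchanged, so (iii) involves only the powers of $x$ and $y$. This proves

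\medskip\noindent
{\bf Rule II.} {\it For $R=(J)$ and any $M$, a basis of the reduced helicity amplitudes is}
\begin{equation}
z_r^\kappa\,U_1^{a_1}\cdots U_{r-1}^{a_{r-1}}\,y^b\,x^c ,
\label{eq:basis}
\end{equation}
{\it where the exponents are non-negative integers, $b=0$ for even $D$, and}
\begin{gather}
a_i\leq\rho_i-\rho_{i+1},\qquad b\leq2\rho_r,\qquad \kappa+2\textstyle\sum_ia_i+b+c=J,\label{eq:range}\\
c+(r+1)\,b\equiv\delta\pmod2 .\label{eq:sign}
\end{gather}
{\it For the channel $\rho\bar\rho$, replace $\kappa$ by $\kappa'$ and omit Eq.~(\ref{eq:sign}).}

\medskip
Without the statistics condition (\ref{eq:sign}), the multiplicities could also be obtained from the orthogonal Pieri rule~\cite{Okada}. The advantage of the basis (\ref{eq:basis}) is that it diagonalizes the particle exchange. Summing over the exponents gives
\begin{equation}
\sum_JN_J\,t^J=\frac{P(t)\,Q(t)}{1-t^2},\qquad
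\sum_JN'_J\,t^J=\frac{t^{\kappa'}P(t)}{1-t},\qquad
P(t)=\prod_{i=1}^{r-1}\frac{1-t^{2(\rho_i-\rho_{i+1}+1)}}{1-t^2},
\label{eq:count}
\end{equation}
with the polynomial $Q$ of Table~\ref{tab:J}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
$D\bmod4$ & $Q(t)$ & allowed $J$\\\hline\hline
0 & $t^\delta$ & $\delta,\ \delta+2,\ \dots$\\\hline
1 & $t^\delta(1+t+\dots+t^{2\rho_r})$ & all $J\geq\delta$ if $\rho_r>0$; even $J$ if $\rho_r=0$\\\hline
2 & $t^{2\rho_r+\delta}$ & $2\rho_r+\delta,\ 2\rho_r+\delta+2,\ \dots$\\\hline
3 & $\sum_{b=0}^{2\rho_r}t^{\,b+((b+\delta)\bmod2)}$ & $\delta,\ \delta+2,\ \dots$\\\hline
\end{tabular}
\caption{\it Selection rules for a spin-$J$ particle decaying into two identical massless particles of highest weight $\rho$. The index $\delta$ is defined in Eq.~(\ref{eq:delta}).}
\label{tab:J}
\end{table}

Whether the decay is allowed thus depends on $M$ only through $\rho_r$. Some consequences are as follows.
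\begin{itemize}
\item A particle of odd spin can decay into two identical massless bosons if and only if $D\equiv1\pmod4$ and their Young diagram has the maximal number $r$ of rows. The simplest example is $X\wedge F\wedge F$ in $D=5$.
\item A vector can decay into a bosonic mirror pair if and only if $D\equiv2\pmod4$.
\item For $D\equiv3\pmod8$, which includes $D=11$, no particle of odd spin decays into two identical massless particles of any kind.
\item A scalar can decay into two identical massless fermions if and only if $D\equiv3,4,5\pmod8$, whatever their spin.
\end{itemize}

Parity can be included by the same method. Let $\Pi$ be the reflection $\xi_n\to-\xi_n$. It preserves the set of positive roots and commutes with $g$ up to a rotation by $2\pi$. If $D$ is odd or $\rho_r=0$, it therefore multiplies $|v_+,v_+\rangle$ by a phase. Parity conservation then prescribes the eigenvalue of $\Pi$ on $\cC$, so it keeps either the amplitudes with even $b$ or those with odd $b$. The intrinsic parities decide which set is kept.

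For a mirror pair, $\Pi$ interchanges the channels $\rho\rho$ and $\bar\rho\bar\rho$, which leaves $N_J$ amplitudes for each parity of $X$. The state $|v_+,\bar v_+\rangle$ is an eigenstate of $g\Pi$, and $g\Pi$ acts on the monomials of its channel as $(-1)^c=(-1)^{J-\kappa'}$. All $N'_J$ amplitudes therefore belong to the same parity of $X$.

\subsection{Decaying particles in any representation}

In four dimensions a vector cannot decay into two identical massless bosons, whatever their spin. We now determine all exclusions of this kind.

For $D\not\equiv2\pmod4$, let $W_f$ be the zero-weight space of $R$. For $D\equiv2\pmod4$, let it be the sum of the spaces of weight $\kappa e_r$ over all integers $\kappa\equiv f\pmod2$. By Rule I, a decay into particles of statistics $f$ requires $g$ to have the eigenvalue $(-1)^\delta$ on $W_f$. Conversely, such an eigenvector can be chosen with a definite weight. It then solves (i)--(iii) for every $\rho$ of statistics $f$ that gives this weight and has all $\ell_i\geq R_1$. The eigenvalues of $g$ on $W_f$ are found in Appendix~\ref{app:proof}, with the following result.

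\medskip\noindent
{\bf Rule III.} {\it The decay $X\to MM$ is forbidden for every massless boson $M$, or for every massless fermion $M$, if and only if $R$ appears in the corresponding column of Table~\ref{tab:all}. Every other tensor representation $R$ can decay into each $M$ of that statistics whose Dynkin labels are all at least $R_1$, provided that $\rho_r$ is suitably chosen when $D\equiv2\pmod4$.}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}\hline
$D\bmod8$ & forbidden for all bosons & forbidden for all fermions\\\hline\hline
4 & odd $(J)$; $[p]$ with $p\equiv1,2$ & odd $(J)$; $[p]$ with $p\equiv1,2$\\
5 & $[p]$ with $p\equiv2$ & $[p]$ with $p\equiv2$\\
6 & odd $(J)$ & even $(J)$; $[p]$ with $p\equiv2,3$\\
7 & odd $(J)$; $[p]$ with $p\equiv1$ & even $(J)$; $[p]$ with $p\equiv3$\\
0 & odd $(J)$; $[p]$ with $p\equiv1,2$ & even $(J)$; $[p]$ with $p\equiv0,3$; $(2,2)$\\
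1 & $[p]$ with $p\equiv2$ & $[p]$ with $p\equiv0$\\
2 & odd $(J)$ & odd $(J)$; $[p]$ with $p\equiv0,1$\\
3 & odd $(J)$; $[p]$ with $p\equiv1$ & odd $(J)$; $[p]$ with $p\equiv1$\\\hline\hline
also, for $D=5$ & $(a,\pm a)$ with $a$ odd & $(a,\pm a)$ with $a$ odd\\
also, for $D=7$ & none & $(a,a,\pm a)$\\\hline
\end{tabular}
\caption{\it All massive bosons that cannot decay into any identical massless pair of the given statistics. Congruences for $p$ are modulo 4, and $[0]=(0)$ is the scalar.}
\label{tab:all}
\end{table}

If mirror pairs are admitted, the rows with odd $D$ are unchanged, while the channel $\rho\bar\rho$ removes some entries for even $D$. For even $D$ the weight $\kappa'e_r$ occurs in $R$ exactly when $|\kappa'|\leq R_1$. For $D\equiv2\pmod4$ the channel is therefore always open for sufficiently large $\ell_i$. For $D\equiv0\pmod4$ it is open for some boson if and only if $R_1\geq2$, and for some fermion if and only if $R_1\geq1$. The surviving entries are the forms with $p\equiv1,2\pmod4$ for bosons in $D\equiv0\pmod4$, and the scalar for fermions in $D\equiv0\pmod8$. In $D=4$ only the vector of the LY theorem survives.

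\section{General Lorentz-covariant triple vertices}
\label{sec:vertices}

We now write the amplitudes of Rule II covariantly. As before we describe the inverse process $MM\to X$, whose amplitude is the complex conjugate of the decay amplitude. The metric $\eta_{\mu\nu}$ is mostly plus. The wave tensor of $X$ is represented by $\xi^{\mu_1}\cdots\xi^{\mu_J}$ with $\xi^2=\xi\cdot(k_1+k_2)=0$.

The highest weight of $M$ decomposes as
\begin{equation}
\rho=\sum_{i<r}\ell_i\,(e_1+\dots+e_i)+2\rho_r\,(\tfrac12,\dots,\tfrac12).
\end{equation}
Since $V$ is spanned by the orbit of $v_+$, it is spanned by wave functions of the product form
\begin{equation}
\bigotimes_{i<r}(\epsilon_1\wedge\dots\wedge\epsilon_i)^{\otimes\ell_i}\otimes u^{\otimes2\rho_r}.
\label{eq:wave}
\end{equation}
Here $k_1\cdot\epsilon_a=0$, and $u$ is a commuting spinor with $\slashed k_1u=0$, of definite chirality for even $D$. This form covers integer and half-integer spins together. The wave vectors and spinor of the second particle carry primes.

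Define the transverse product
\begin{equation}
\langle a,b\rangle=a\cdot b-\frac{(a\cdot k_1)(b\cdot k_2)+(a\cdot k_2)(b\cdot k_1)}{k_1\cdot k_2}.
\end{equation}
It is polynomial in the momenta because $k_1\cdot k_2=-m^2/2$. It is also unchanged by the gauge shifts $\epsilon_a\to\epsilon_a+k_1$ and $\epsilon'_a\to\epsilon'_a+k_2$. The building blocks are
\begin{align}
S_i&=\det\big(\langle\epsilon_a,\epsilon'_b\rangle\big)_{a,b\leq i}\,,\\
T_i&=\frac{d}{d\tau}\det\big(\langle\epsilon_a,\epsilon'_b\rangle+\tau\langle\epsilon_a,\xi\rangle\langle\epsilon'_b,\xi\rangle\big)_{a,b\leq i}\,\Big|_{\tau=0},\\
\Sigma&=u^TCu',\qquad \Gamma=u^TC\slashed\xi u',\qquad K=\xi\cdot(k_1-k_2)/m ,
\end{align}
where $C$ is a charge-conjugation matrix. Both $S_i$ and $T_i$ are bilinear in the $i$-forms of the two particles. They play the roles of the scalar and tensor operators of Ref.~\cite{CJ}. For exponents obeying Eq.~(\ref{eq:range}), the product
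\begin{equation}
{\cal V}_{a,b,c}=K^c\;\Sigma^{2\rho_r-b-\kappa}\;\Gamma^{b+\kappa}\;\prod_{i=1}^{r-1}S_i^{\ell_i-a_i}\,T_i^{a_i}
\label{eq:vertex}
\end{equation}
is Lorentz invariant, gauge invariant, of degree $J$ in $\xi$, and bilinear in the two wave functions (\ref{eq:wave}).

{\it The vertices (\ref{eq:vertex}) that also obey Eq.~(\ref{eq:sign}) form a basis of all on-shell $XMM$ vertices, of both parities.} For the channel $\rho\bar\rho$ one takes $u'$ of the opposite chirality, replaces $\kappa$ by $\kappa'$ and omits Eq.~(\ref{eq:sign}). We prove this in the next section.

\section{Explicit form of reduced helicity amplitudes}
\label{sec:explicit}

Each vertex (\ref{eq:vertex}) solves Eq.~(\ref{eq:H}), so it suffices to evaluate it on $|v_+,v_+\rangle$. For $a<r$ the wave vector $\epsilon_a$ is then the unit vector of weight $e_a$, and $\epsilon'_a=g\epsilon_a=\epsilon_a^*$. Therefore
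\begin{equation}
\langle\epsilon_a,\epsilon'_b\rangle=\delta_{ab},\qquad
\langle\epsilon_a,\xi\rangle=z_a/\sqrt2,\qquad
\langle\epsilon'_a,\xi\rangle=\bar z_a/\sqrt2 ,
\end{equation}
which gives
\begin{equation}
S_i=1,\qquad T_i=U_i/2,\qquad K=x .
\end{equation}

The spinor factors need no explicit gamma matrices. The kernels of $\slashed k_1$ and $\slashed k_2$ are complementary and have opposite weights under boosts along the decay axis. The invariant form $C$ therefore pairs them non-degenerately. By the Dirac equations $\Gamma$ involves only the transverse part $\xi_\perp$ of $\xi$, and for generic $\xi$ the matrix $\slashed\xi_\perp$ maps $\ker\slashed k_2$ invertibly to itself. So for odd $D$ neither $\Sigma$ nor $\Gamma$ vanishes identically. For even $D$, the form $C$ pairs equal chiralities if $D\equiv0\pmod4$ and opposite chiralities if $D\equiv2\pmod4$. The bilinear that appears in Eq.~(\ref{eq:vertex}) is in each case the non-vanishing one.

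By the PRV theorem for spin $\frac12$, each of these bilinears is non-zero on the highest-weight vectors. Its value is fixed up to a constant by its degree, its weight and its independence of $x$:
\begin{equation}
\Sigma\propto1,\qquad \Gamma\propto y\quad(D\text{ odd}),\qquad \Gamma\propto z_r\quad(D\text{ even}).
\end{equation}
The reduced helicity amplitude of ${\cal V}_{a,b,c}$ is thus a non-zero multiple of the monomial (\ref{eq:basis}). By Rules I and II, the vertex has the correct Bose/Fermi symmetry exactly when Eq.~(\ref{eq:sign}) holds, and these vertices are independent and complete.

Three known cases provide checks.

{\it For $D=4$} we have $P=Q=1$ and $\kappa'=2s$. Equation~(\ref{eq:count}) gives $N_J=1$ for even $J$ and $N'_J=1$ for $J\geq2s$, and zero otherwise. For $s>0$ there is one amplitude of each parity for even $J$, and one further amplitude of definite parity when $J\geq2s$. These are the multiplicities of Ref.~\cite{CJ}.

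{\it For photons in $D\geq8$} we have $P=1+t^2$ and $Q=1$. There is one vertex for $J=0$, there are two for even $J\geq2$, and there is none for odd $J$, as found in Ref.~\cite{Chak}. Appendix~\ref{app:spin-s} extends this check to all integer spins.

{\it For spin-$\frac12$ fermions} the rules agree with the familiar symmetry of spinor bilinears. For example, two identical Weyl fermions couple to a vector in $D=6$, where the chiral block of $C\gamma^\mu$ is antisymmetric. They do not in $D=10$, where it is symmetric.

\section{Conclusions}
\label{sec:conclusions}

We have extended the LY theorem to identical massless particles in any finite-dimensional representation and in any dimension $D\geq4$. Statistics enters only through the sign $(-1)^\delta$, which is always positive for bosons and has period eight in $D$ for fermions.

For a decaying particle of spin $J$ the problem is solved completely. Table~\ref{tab:J} gives the allowed decays, Eq.~(\ref{eq:count}) the number of amplitudes and Eq.~(\ref{eq:vertex}) the vertices. For a general decaying particle, Table~\ref{tab:all} gives all exclusions that hold irrespective of the massless spin. Apart from symmetric tensors and forms, these involve only the representation $(2,2)$ in $D\equiv0\pmod8$ and two families of self-dual tensors in $D=5$ and $D=7$.

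For a specified pair $(R,\rho)$ outside the classes treated here, Rule I determines the number of amplitudes by finite linear algebra on one weight space. We have not found a closed formula for that number in general.

\appendix

\section{Eigenvalues of the exchange rotation}
\label{app:proof}

Every irreducible representation $\mu$ of $SO(2k+1)$, $k\geq1$, has a non-zero zero-weight space. Any rotation that inverts the maximal torus represents the longest Weyl element $w_0$ and acts on this space as an involution. Call $\mu$ \emph{pure} if $w_0$ has only one eigenvalue there. The main theorem of Ref.~\cite{LS}, for type $B_k$, states that the pure representations and their eigenvalues are exactly
\begin{equation}
(l):\ (-1)^{kl},\qquad [p]:\ (-1)^{kp+\lfloor p/2\rfloor},\qquad (2,2):\ +1,\qquad (a,a)\text{ for }k=2:\ (-1)^a .
\label{eq:pure}
\end{equation}
For odd $k$ the first two signs are $(-1)^l$ and $(-1)^{\lceil p/2\rceil}$. We now find all $R$ for which $g$ has fewer than two eigenvalues on $W_f$.

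\medskip\noindent
{\bf $D\equiv0\pmod4$.} The groups $SO(2r+1)$ and $SO(2r)$ share a maximal torus, which $g$ inverts, and $r$ is odd. By Eq.~(\ref{eq:pure}) the only cases are
\begin{equation}
(J):\ g=(-1)^J,\qquad [p]:\ g=(-1)^{\lceil p/2\rceil},\qquad (2,2):\ g=+1 .
\label{eq:A0}
\end{equation}

\medskip\noindent
{\bf $D$ odd.} The matrix $-1$ lies in $SO(2r+2)$ and acts on $R$ as $(-1)^{|R|}$. The rotation $-g$ fixes $x$ and represents $w_0$ of $SO(2r+1)$. Hence $g=(-1)^{|R|}w_0$ on $W_f$. Under $SO(2r+1)$, $R$ is the sum of all $\mu$ with
\[
R_1\geq\mu_1\geq R_2\geq\dots\geq\mu_r\geq|R_{r+1}| .
\]
All of these must be pure and have the same sign.

For $r=1$ the sign $(-1)^{\mu_1}$ alternates, so $R=(a,\pm a)$ and $g=(-1)^a$. For $r\geq2$ the component $(R_1,\dots,R_r)$ must be pure, which leaves the following possibilities.
\begin{itemize}
\item $R=(J)$ contains $(l)$ for $0\leq l\leq J$. The signs agree if and only if $r$ is even or $J=0$, and then $g=(-1)^J$.
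\item $R=[p]$ with $2\leq p\leq r$ contains $[p]$ and $[p-1]$. The ratio of their signs is $(-1)^{r+p+1}$. They agree if and only if $p+r$ is odd, and then $g=(-1)^{\lceil p/2\rceil}$.
\item $R=[r+1]$ contains only $[r]$. Here $g=(-1)^{\lfloor r/2\rfloor+1}$, which is again $(-1)^{\lceil p/2\rceil}$ with $p+r$ odd.
\item If $(R_1,\dots,R_r)=(a,a)$ with $a\geq2$, then $R$ contains the impure component $(a,a-1)$, unless $r=2$ and $R=(a,a,\pm a)$. In that case the only component is $(a,a)$, and $g=+1$.
\end{itemize}
Here $r$ is odd for $D\equiv1\pmod4$ and even for $D\equiv3\pmod4$.

\medskip\noindent
{\bf $D\equiv2\pmod4$.} Now $r$ is even. Let $G'=SO(2r-1)$ be the subgroup that fixes the $z_r$ plane. The vectors of weight $\kappa e_r$ are zero-weight vectors of $G'$, and $g$ represents its $w_0$, with $k=r-1$ odd. The rotation by $\pi$ in the $z_r$ plane acts on them as $(-1)^\kappa$.

We use the branching rule of the full orthogonal group~\cite{King}. The irreducible representations of $O(d)$ are the Young diagrams with at most $d$ boxes in their first two columns. Under $O(d-1)\times O(1)$ a diagram $\lambda$ contains once each $O(d-1)$ diagram $\mu$ with $\lambda_i\geq\mu_i\geq\lambda_{i+1}$, and the reflection in $O(1)$ acts on it as $(-1)^{|\lambda|-|\mu|}$.

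Applying the rule twice, we find that $W_f$ is made of the zero-weight spaces of the diagrams $\mu$ with
\begin{equation}
R_i\geq\mu_i\geq R_{i+2}\ \text{ for all }i,\qquad \mu_r\leq1,\qquad |R|-|\mu|\equiv f\pmod2 .
\end{equation}
A box in row $r$ is dropped on restriction to $G'$. As $r$ is even, the sign $(-1)^{\lceil p/2\rceil}$ remains valid for $\mu=[r]$. There are four cases.
\begin{itemize}
\item $R=(J)$ gives $\mu=(l)$ with $l\leq J$ and $l\equiv J+f\pmod 2$. Hence $g=(-1)^{J+f}$, except that $W_1=0$ for $J=0$.
\item $R=[p]$ with $p\geq2$ gives $[p]$ and $[p-2]$ for $f=0$, and these have opposite signs. For $f=1$ it gives only $[p-1]$, so $g=(-1)^{\lfloor p/2\rfloor}$.
\item Let $R_1\geq2$ and $R_r\geq1$. When $\mu_{r-1}\geq1$, the choice $\mu_r=0$ or $1$ realizes either value of $f$ with the same representation of $G'$. For $r=2$ we take $\mu_1=1$ and $\mu_1=2$. For $r\geq4$ we take the impure representation $(R_1,\dots,R_{r-1})$. Both signs occur.
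\item Let $R_1\geq2$, $R_2\geq1$ and $R_r=0$, so that $r\geq4$. For $f=0$, the diagram $\mu=R$ is impure unless $R=(2,2)$, which contains $(2)$ and $[2]$ with opposite signs. For $f=1$, removing a box from the last row gives an impure diagram unless $R=(2,2,1)$ or $R=(J,1)$. For $(2,2,1)$ we use $(2,1,1)$ instead, and for $(J,1)$ with $J\geq3$ we use $(J-1,1)$. For $(2,1)$ we use $(2)$ and $[2]$. Both signs always occur.
\end{itemize}

The decay is forbidden for all $M$ of statistics $f$ exactly when $W_f=0$ or $g=-(-1)^\delta$ on all of $W_f$. Inserting Eq.~(\ref{eq:delta}) in the cases above gives Table~\ref{tab:all} and completes the proof of Rule III.

\section{Symmetric massless bosons and an arbitrary decaying particle}
\label{app:spin-s}

For $\rho=(s,0,\dots,0)$ with integer $s$ and $D\geq5$, the amplitudes can be counted for every $X$ by the method that Ref.~\cite{Chak} applies to $s=1,2$. Let $R$ now be a Young diagram of $O(D-1)$, so that it also specifies the parity of $X$, and impose parity conservation.

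By the product rule for $O(n)$~\cite{King2}, $V\otimes V$ contains once each two-row diagram $(\mu_1,\mu_2)$ with $\mu_1+\mu_2$ even and at most $2s$. This component arises by contracting $s-(\mu_1+\mu_2)/2$ pairs of indices and antisymmetrizing $\mu_2$ pairs, so its sign under the exchange of the two factors is $(-1)^{\mu_2}$. For $n=3$ one has $\mu_2\leq1$, and the statement is the Clebsch-Gordan series.

The reflection $x\to-x$ interchanges the momenta and fixes the transverse polarizations. By the branching rule of Appendix~\ref{app:proof}, it acts on the component $\mu$ of $R$ as $(-1)^{|R|-\mu_1-\mu_2}$. Bose symmetry equates the two signs. The number of parity-conserving amplitudes therefore vanishes if $R_4>0$, and otherwise equals
\begin{equation}
\#\big\{(\mu_1,\mu_2):\ R_1\geq\mu_1\geq R_2\geq\mu_2\geq R_3,\quad \mu_1\equiv\mu_2\equiv|R|\ ({\rm mod}\ 2),\quad \mu_1+\mu_2\leq2s\big\},
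\end{equation}
with $\mu_2\leq1$ for $D=5$.

For $R=(J)$ this is $\min(J/2,s)+1$ for even $J$ and zero for odd $J$. In $D=5$ the pseudotensor $R=(J,1,1)$ has $\min((J+1)/2,s)$ amplitudes for odd $J$ and none for even $J$. Both counts agree with Rule II, the second being the number of monomials with odd $b$.

\end{document}
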